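\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\textbf{Self-repelling diffusions with hidden variables:\\ metadynamics without the adiabatic hypothesis}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi:M\to N$ be a submersion with connected fibers between compact Riemannian manifolds. We study a diffusion $X$ on $M$, in an arbitrary potential, which is repelled at a constant rate $\gamma$ by the past values of $\xi(X)$. This is the metadynamics algorithm. Its analysis has rested on an explicit Gaussian invariant measure, available when $\xi(X)$ decouples from the other variables. We remove this adiabatic hypothesis.

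For every smooth, strictly positive definite kernel commuting with the Laplacian of $N$, Gaussian hills included, and for every $\gamma>0$, we prove that almost surely the histogram of $\xi(X)$ becomes flat. Moreover, the time averaged squared error on the mean force is asymptotically bounded above and below by explicit multiples of $\gamma$. The two bounds coincide in the adiabatic case. For kernels of finite rank and an arbitrary drift, we prove that the process is exponentially ergodic if the kernel is positive semi-definite, and transient otherwise.
\end{abstract}

\noindent\textbf{Keywords:} self-interacting diffusions, metadynamics, free energy, degenerate diffusions, Feynman--Kac formula, invariant probability measure

\noindent MSC primary: 58J65, 60K35, 60J60; secondary: 65C05, 37A25

\section{Introduction}

Let $M$ be a compact Riemannian manifold, and let $H:M\to\RR$ and $V:M\times M\to\RR$ be smooth. We consider the \emph{strongly self-interacting diffusion}
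\begin{equation}\label{eq:general}
dX_t=\sqrt2\,dB_t(X_t)-\nabla H(X_t)\,dt-\Big(\int_0^t\nabla V(X_s,\cdot)(X_t)\,ds\Big)dt,
\end{equation}
where $\{B_t\}$ is a Brownian vector field. In contrast with \cite{BLR}, the past is not normalized by $1/t$, so the drift may grow linearly in time.

Bena\"im and Gauthier \cite{BG} treated the case where $H=0$ and $V$ is a Mercer kernel built from finitely many eigenfunctions of the Laplacian. They found an invariant probability, the product of the uniform measure and a Gaussian measure, and proved exponential convergence to it. Kernels of infinite rank on the circle were considered by Bena\"im, Ciotir and Gauthier \cite{BCG}, and convergence rates by L\"orler \cite{Lo}. On the line, the same Gaussian structure had been used by Tarr\`es, T\'oth and Valk\'o \cite{TTV}. Without it much less is known. The closest work is that of Gauthier and Monmarch\'e \cite{GM}, on kernels of rank one on the circle.

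The main application of \eqref{eq:general} lies outside the Gaussian case. In the \emph{metadynamics} of Laio and Parrinello \cite{LP}, one selects a few \emph{collective variables} $Z=\xi(X)$ and keeps adding small hills to the potential at the current value of $Z$. The accumulated hills are expected to compensate the free energy of $Z$. Bussi, Laio and Parrinello \cite{BLP} justified this under the \emph{adiabatic hypothesis}, namely that $Z$ evolves autonomously in its free energy. Jourdain, Leli\`evre and Zitt \cite{JLZ} gave a rigorous treatment under that hypothesis, relying on \cite{BG}, and showed on specific models that a bias appears when it fails. It does fail as soon as $Z$ is coupled to the hidden variables, which is the usual situation. Convergence results exist for variants in which the deposition rate tends to zero \cite{DPV,FJLS,BB}. For a constant rate there are empirical error laws and numerical studies \cite{LRG,CMPL}, but to our knowledge no general theorem, not even one showing that the histogram of $Z$ flattens.

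We give such a theorem, under the following assumptions.
\begin{description}
\item[(i)] (\textbf{Compactness}) $M$ and $N$ are smooth compact connected Riemannian manifolds without boundary, and $\dim N\geq1$.
\item[(ii)] (\textbf{Collective variable}) $\xi:M\to N$ is a smooth submersion with connected fibers. The case $M=N$, $\xi=\mathrm{id}$ is allowed.
\item[(iii)] (\textbf{Diagonal hills}) $V(x,x')=\gamma K(\xi(x),\xi(x'))$, where $\gamma>0$ and $K$ is a smooth kernel, diagonal in a basis of eigenfunctions of the Laplacian of $N$.
\end{description}
Nothing is assumed on $H$ beyond smoothness, nor on the size of $\gamma$. In general $V$ does not commute with the generator of the unbiased diffusion, and no invariant measure is known.

Two facts replace the Gaussian measure. The first is algebraic: the quadratic form $Q$ in the exponent of that measure has time derivative $-\Delta_N\Psi_t(Z_t)$, where $\Psi_t$ is the sum of the hills, whatever the law of the path. The second is a form of the second law of thermodynamics. The hills inject energy at the bounded rate $\gamma K(Z_t,Z_t)$, while $\Psi_T$ can store only $o(T)$ bits of information. This limits how far $X_t$ can stay from local equilibrium in the current potential, however large that potential is. In local equilibrium $\Delta_N\Psi_t$ is positive on average, and this stabilizes the process.

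The balance between work and information is familiar in the physics of feedback control \cite{SU}. We implement it with the classical norm estimate for Feynman--Kac semi-groups (see e.g.\ \cite[Appendix 1]{KL}). The hidden variables are handled by a conditional Poincar\'e inequality, in the spirit of Leli\`evre, Rousset and Stoltz \cite{LRS}.

\subsection*{A motivating example: one hidden angle}
Let $M=\mathbb S^1\times\mathbb S^1$ and $\xi(z,y)=z$, and let $k$ be a smooth even function on $\mathbb S^1$ with mean zero. Equation \eqref{eq:general} reads
\begin{equation}\label{eq:example}
\left\{\begin{array}{rcl}
dZ_t&=&\sqrt2\,dB^1_t-\partial_zH(Z_t,Y_t)\,dt-\Psi_t'(Z_t)\,dt,\\
dY_t&=&\sqrt2\,dB^2_t-\partial_yH(Z_t,Y_t)\,dt,\\
\Psi_t(z)&=&\gamma\int_0^tk(z-Z_s)\,ds.
\end{array}\right.
\end{equation}
The free energy is $F(z)=-\log\int e^{-H(z,y)}dy$. For $H=0$ and $k=\cos$, the pair $(Z,\Psi)$ is the periodic example of \cite{BG}. The next statement is a particular case of Theorems \ref{t:main}, \ref{t:erg} and \ref{t:trans}.

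\begin{theorem}
\begin{enumerate}
\item[1)] Suppose that the Fourier coefficients of $k$ at all nonzero frequencies are positive, as for a periodized Gaussian minus its mean. Then, almost surely, the occupation measure of $Z$ converges to the uniform probability, and all limit points of
$$\frac1T\int_0^T|\Psi_t'(Z_t)+F'(Z_t)|^2dt$$
lie in $[\gamma k(0),\kappa\gamma k(0)]$. The constant $\kappa$ depends only on $H$, and equals $1$ when $H(z,y)=H_1(z)+H_2(y)$.
\item[2)] Suppose that $k$ is a nonzero trigonometric polynomial. If its Fourier coefficients are nonnegative, $(Z,Y,\Psi)$ is exponentially ergodic. Otherwise $\|\Psi_t\|_\infty/\sqrt t\to\infty$ almost surely.
\end{enumerate}
\end{theorem}

\section{Description of the model}

Let $dx$ be the Riemannian measure of $M$ and $dz$ the Riemannian probability of $N$. Let $(e_j)_{j\geq1}$ be an orthonormal basis of the mean zero functions in $L^2(dz)$, with $\Delta_Ne_j=-\lambda_je_j$ and $0<\lambda_1\leq\lambda_2\leq\cdots$. Assumption (iii) means that
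\begin{equation}\label{eq:K}
K(z,z')=\sum_{j\geq1}a_je_j(z)e_j(z'),\qquad a_j=O(j^{-m})\ \text{ for all }m.
\end{equation}
We omit the constant mode, which exerts no force, and set $\tr K=\sum_ja_j$. Gaussian hills correspond to $a_j=e^{-\eps\lambda_j}$. Recall that $\lambda_j$ and $\|e_j\|_{C^k}$ grow at most polynomially in $j$.

As in \cite{BG}, choose smooth vector fields $D_1,\dots,D_r$ on $M$ with $\sum_iD_i^2=\Delta_M$. The model is
\begin{equation}\label{eq:model}
\left\{\begin{array}{rcl}
dX_t&=&\sqrt2\sum_iD_i(X_t)\circ dB^i_t+b(X_t)\,dt-\nabla(\Psi_t\circ\xi)(X_t)\,dt,\\
d\Psi_t&=&\gamma K(\cdot,Z_t)\,dt,\qquad Z_t=\xi(X_t).
\end{array}\right.
\end{equation}
Unless otherwise stated, $b=-\nabla H$ and $\Psi_0=0$. The drift is bounded on bounded time intervals, so Girsanov's theorem gives a solution, unique in law. The model of \cite{BG} with noise $\sigma$ is obtained, after a linear time change, for $M=N$, $H=0$ and $\gamma=4/\sigma^4$.

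The \emph{free energy} is the smooth function $F$ on $N$ such that the image of $e^{-H}dx$ by $\xi$ is $e^{-F}dz$. Adding a constant to $H$, we assume $\int F\,dz=0$. The \emph{flat histogram ensemble} is the probability
$$\mu_*=e^{-H+F\circ\xi}dx,$$
whose image by $\xi$ is $dz$. For $\psi\in C^\infty(N)$ we set
$$\mu_\psi=e^{-\psi\circ\xi}\mu_*,\qquad L_\psi=\Delta_M-\nabla(H-F\circ\xi+\psi\circ\xi)\cdot\nabla .$$
The operator $L_\psi$ is symmetric in $L^2(\mu_\psi)$, with Dirichlet form $\int|\nabla f|^2d\mu_\psi$. The \emph{error} of the algorithm is
$$\psi_t=\Psi_t+F,$$
and at time $t$ the motion of $X$ is generated by $L_{\psi_t}$.

Finally, put
$$Q(\Psi)=\frac1{2\gamma}\sum_{j:\,a_j\neq0}\frac{\lambda_j}{a_j}\Big(\int\Psi e_j\,dz\Big)^2,\qquad Q_t=Q(\Psi_t).$$
When $\Psi_0=0$, we have $\Psi_t=\gamma\sum_ja_jU_j(t)e_j$ and $Q_t=\frac\gamma2\sum_ja_j\lambda_jU_j(t)^2$, where $U_j(t)=\int_0^te_j(Z_s)ds$. Differentiating term by term gives
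\begin{equation}\label{eq:Qdot}
\frac{d}{dt}Q_t=-\Delta_N\Psi_t(Z_t).
\end{equation}
When $K$ has finite rank, \eqref{eq:Qdot} holds for every $\Psi_0$ in its range.

The results are stated in Section \ref{s:results}. Section \ref{s:main} treats kernels of infinite rank. Exponential ergodicity is proved in Section \ref{s:erg} and transience in Section \ref{s:trans}. Two facts on sums of eigenfunctions are left to the appendix.

\section{Presentation of the results}\label{s:results}

For a function $u$ on $M$, let $\langle u\rangle$ be its conditional expectation given $\xi$ under $\mu_*$, seen as a function on $N$. The fibers of $\xi$ are compact and connected, and $\xi$ is locally trivial. Hence there is $\rho>0$ such that, for all smooth $f$,
$$\langle f^2\rangle-\langle f\rangle^2\leq\rho^{-1}\langle|\nabla f|^2\rangle .$$

\begin{lem}\label{l:fiber}
Let $f>0$ be smooth on $M$ and $g=\langle f^2\rangle^{1/2}$.
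\begin{enumerate}
\item If $\varphi$ is continuous and $\langle\varphi\rangle=0$, then $|\langle\varphi f^2\rangle|\leq2\rho^{-1/2}\|\varphi\|_\infty\,g\,\langle|\nabla f|^2\rangle^{1/2}$.
\item There is $\kappa<\infty$, independent of $f$, such that $|\nabla g|^2\leq\kappa\langle|\nabla f|^2\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first point, write $\langle\varphi f^2\rangle=\langle\varphi\,(f-\langle f\rangle)(f+\langle f\rangle)\rangle$ and use the Cauchy--Schwarz inequality.

For the second, let $v$ be a vector field on $N$, let $\tilde v$ be its horizontal lift, and set $\varphi_v=\operatorname{div}_{\mu_*}\tilde v-(\operatorname{div}v)\circ\xi$. The value of $\varphi_v$ at $x$ depends only on $v(\xi(x))$, and linearly. Integrating against a test function on $N$, and integrating by parts once on $N$ and once on $M$, we get
$$v\langle u\rangle=\langle\tilde vu+\varphi_vu\rangle .$$
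The choice $u=1$ shows that $\langle\varphi_v\rangle=0$. The choice $u=f^2$, together with the first point, gives the result with
\begin{equation}\label{eq:kappa}
\sqrt\kappa=\sup_{|v|=1}\big(\|\tilde v\|_\infty+\rho^{-1/2}\|\varphi_v\|_\infty\big),
\end{equation}
where $v$ ranges over unit tangent vectors and the norms are taken over the corresponding fiber.
\end{proof}

\begin{rem}\label{r:kappa}
The constants $\rho$ and $\kappa$ depend on $H$ only through $\mu_*$. They are unchanged if a function of $\xi$ is added to $H$, so they do not see the free energy barriers. If $M=N\times N'$ is a Riemannian product and $\xi$ is the projection, \eqref{eq:kappa} reads $\sqrt\kappa=1+\rho^{-1/2}\|\nabla_zH-\nabla F\|_\infty$. In the adiabatic case, where moreover $H(z,y)=H_1(z)+H_2(y)$, this gives $\kappa=1$.
\end{rem}

We measure the error on the whole profile by
$$\Err(\psi)=\int_N\min(1,|\nabla\psi|^2)\,dz+\inf_{c\in\RR}\int_N\min(1,|\psi-c|^2)\,dz .$$
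Let $\|d\xi\|$ be the maximum over $M$ of the operator norm of $d\xi$. Our first main result is the following.

\begin{theorem}\label{t:main}
Assume that $a_j>0$ for all $j$. For every $\gamma>0$ and every starting point, the following assertions hold almost surely as $T\to\infty$.
\begin{enumerate}
\item[1)] The measure $\frac1T\int_0^T\delta_{Z_t}dt$ converges weakly to $dz$, and $\|\Psi_T\|_{C^k}=O(\sqrt T)$ for all $k$.
\item[2)] The error on the mean force satisfies
$$\frac{\gamma\tr K}{\|d\xi\|^2}\leq\liminf\frac1T\int_0^T|\nabla\psi_t(Z_t)|^2dt\leq\limsup\frac1T\int_0^T|\nabla\psi_t(Z_t)|^2dt\leq\kappa\,\gamma\tr K .$$
\item[3)] With a constant $C_N$ depending only on $N$,
$$\limsup\frac1T\int_0^T\Err(\psi_t)\,dt\leq C_N\,\kappa\,\gamma\tr K.$$
If $\dim N=1$, one may replace $\Err(\psi)$ by $\min(1,\|\psi\|_\infty^2+\|\nabla\psi\|_{L^2}^2)$.
\item[4)] Every limit point $\nu$ of $\frac1T\int_0^T\delta_{X_t}dt$ satisfies, for all continuous $\varphi$,
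$$|\nu(\varphi)-\mu_*(\varphi)|\leq2\sqrt{\gamma\tr K/\rho}\;\|\varphi\|_\infty .$$
\end{enumerate}
\end{theorem}

\begin{rem}
In the adiabatic case $\kappa=\|d\xi\|=1$, so both constants in 2) are attained. In all cases the root mean square error on the force is of exact order $\sqrt\gamma$. This is the dependence on the deposition rate observed for the free energy error in \cite{LRG}.
\end{rem}

Assertions 1) and 2) and the Cauchy--Schwarz inequality give a guarantee for an estimator that is computed along a single trajectory.

\begin{cor}
Under the same assumption, almost surely, for every continuous vector field $v$ on $N$,
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T(\nabla\Psi_t\cdot v)(Z_t)\,dt+\int_N\nabla F\cdot v\,dz\Big|\leq\sqrt{\kappa\gamma\tr K}\;\|v\|_{L^2}.$$
\end{cor}

We now turn to kernels of finite rank, as in \cite{BG}. Suppose that $E=\operatorname{span}\{e_j:a_j\neq0\}$ is nonzero and finite dimensional, and equip it with the norm $\|\cdot\|$ of $L^2(dz)$. Then $\Theta_t=(X_t,\Psi_t)$ is a degenerate diffusion on $\mathbb M=M\times E$, with semi-group $(P_t)$. In the next two theorems the initial state is arbitrary and $b$ is \emph{any} smooth vector field.

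\begin{theorem}\label{t:erg}
Assume that $K$ has finite rank and that $a_j\geq0$ for all $j$. Then, for every $\gamma>0$:
\begin{enumerate}
\item[1)] $(P_t)$ has a unique invariant probability $\pi_\gamma$. There are $c,C>0$ such that $\int e^{c\|\Psi\|^2}d\pi_\gamma<\infty$ and, for all $(x,\Psi)\in\mathbb M$ and $t\geq0$,
$$\|P_t((x,\Psi),\cdot)-\pi_\gamma\|_{TV}\leq Ce^{C\|\Psi\|^2}e^{-ct}.$$
\item[2)] From every initial state, almost surely, $\|\Psi_T\|=O(\sqrt{\log T})$ and $\frac1T\int_0^T\Psi_t\,dt$ converges to $\overline\Psi_\gamma=\int\Psi\,d\pi_\gamma$.
\item[3)] If $b=-\nabla H$ and $F\in E$, there is $C'$ such that, for all $\gamma\leq1$,
$$\|\overline\Psi_\gamma+F\|^2\leq\int\|\Psi+F\|^2d\pi_\gamma\leq C'\gamma .$$
\end{enumerate}
\end{theorem}

Positivity cannot be dispensed with, however small the negative part of $K$ is.

\begin{theorem}\label{t:trans}
Assume that $K$ has finite rank and that $a_j<0$ for some $j$. Then, for every $\gamma>0$ and every initial state, $\|\Psi_t\|/\sqrt t\to\infty$ almost surely.
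\end{theorem}

\begin{rem}
For kernels of infinite rank we do not prove that the time averages in assertions 2)--4) of Theorem \ref{t:main} converge, nor that there is a unique invariant probability. Our proofs also use the ellipticity of the noise, and do not cover underdamped dynamics.
\end{rem}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection*{Admissible potentials}
For $\psi\in C^\infty(N)$ define
$$\Lambda(\psi)=\inf\Big\{\int_N\big(|\nabla G|^2+\tfrac14|\nabla\psi|^2G^2\big)dz\ :\ G\in H^1(N),\ \int_NG^2dz=1\Big\}.$$

\begin{lem}\label{l:ground}
Let $f>0$ be smooth on $M$ and $G=\langle f^2\rangle^{1/2}e^{-\psi/2}$. Then the image of $f^2\mu_\psi$ by $\xi$ is $G^2dz$, and
\begin{equation}\label{eq:ground}
\kappa\int_M|\nabla f|^2d\mu_\psi\geq\int_N\Big(|\nabla G|^2+\tfrac14|\nabla\psi|^2G^2-\tfrac12(\Delta_N\psi)\,G^2\Big)dz .
\end{equation}
\end{lem}
\begin{proof}
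The first claim follows from the definitions. By Lemma \ref{l:fiber}, the left side of \eqref{eq:ground} is at least
$$\int|\nabla g|^2e^{-\psi}dz=\int|\nabla G+\tfrac12G\nabla\psi|^2dz.$$
Expand the square and use $\int G\nabla G\cdot\nabla\psi=-\frac12\int G^2\Delta_N\psi$.
\end{proof}

\begin{lem}\label{l:err}
We have $\Err(\psi)\leq C_N\Lambda(\psi)$. If $\dim N=1$ and $\int\psi\,dz=0$, we also have $\min(1,\|\psi\|^2_\infty+\|\nabla\psi\|_{L^2}^2)\leq C_N\Lambda(\psi)$.
\end{lem}
\begin{proof}
Norms without a subscript are those of $L^2(dz)$. Let $G\geq0$ with $\|G\|=1$, and put $I=\|\nabla G\|^2+\|G\nabla\psi\|^2$. It suffices to bound the left sides by $C_NI$. With $\bar G=\int G\,dz\in[0,1]$, the Poincar\'e inequality gives
$$\|G-1\|^2=2(1-\bar G)\leq2(1-\bar G^2)\leq2I/\lambda_1 .$$
Thus every $h$ with $0\leq h\leq1$ satisfies $\|h\|^2\leq2\|Gh\|^2+4I/\lambda_1$. Taking $h=\min(1,|\nabla\psi|)$ bounds the first term of $\Err$.

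Next let $c$ be a median of $\psi$ and $h=\min(1,(\psi-c)_\pm)$. The function $Gh$ vanishes on half of the volume, so
$$\|Gh\|^2\leq2\lambda_1^{-1}\|\nabla(Gh)\|^2\leq4I/\lambda_1.$$
This bounds the second term.

In dimension one, $\|G-1\|_\infty^2\leq CI$. Either $I\geq1/(4C)$, or $G\geq1/2$ and $\|\nabla\psi\|^2\leq4I$. We conclude with $\|\psi\|_\infty\leq C\|\nabla\psi\|$.
\end{proof}

\begin{defin}
A function $W:M\times C^\infty(N)\to\RR$, continuous in its first variable, is \emph{admissible} if
$$|W(x,\psi)-W(x,\psi')|\leq C(1+\|\psi\|_{C^2}+\|\psi'\|_{C^2})\|\psi-\psi'\|_{C^2}$$
and if, for all $\psi$ and all smooth $f>0$,
\begin{equation}\label{eq:adm}
\int_MW(\cdot,\psi)f^2d\mu_\psi\leq\int_M|\nabla f|^2d\mu_\psi .
\end{equation}
\end{defin}
By approximation, \eqref{eq:adm} then holds for all $f\in H^1(M)$.

\begin{lem}\label{l:adm}
Let $\eps>0$ and let $\varphi$ be continuous with $\langle\varphi\rangle=0$. The following functions are admissible:
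\begin{align*}
W_1&=\kappa^{-1}\big(\tfrac14|\nabla\psi|^2-\tfrac12\Delta_N\psi\big)\circ\xi,&
W_2&=\kappa^{-1}\big(\Lambda(\psi)-\tfrac12(\Delta_N\psi)\circ\xi\big),\\
W_3&=\eps\varphi-\eps^2\|\varphi\|_\infty^2/\rho,&
W_4&=-\tfrac12L_\psi(\psi\circ\xi)-\tfrac14|\nabla(\psi\circ\xi)|^2 .
\end{align*}
\end{lem}
\begin{proof}
The Lipschitz condition is immediate. For $W_1$ and $W_2$, inequality \eqref{eq:adm} follows from \eqref{eq:ground}. For $W_3$, it follows from the first point of Lemma \ref{l:fiber} and $2st\leq s^2+t^2$. For $W_4$, write
$$-\tfrac12\int f^2L_\psi(\psi\circ\xi)\,d\mu_\psi=\int f\,\nabla f\cdot\nabla(\psi\circ\xi)\,d\mu_\psi\leq\int\big(|\nabla f|^2+\tfrac14f^2|\nabla(\psi\circ\xi)|^2\big)d\mu_\psi .\qedhere$$
\end{proof}

\subsection*{A second law}
The next proposition is the core of the paper. It requires no sign condition on the $a_j$.

\begin{prop}\label{p:second}
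Let $W$ be admissible and $p\geq2$. Set
$$S_T=4\Big(1-\frac1p\Big)\int_0^TW(X_t,\psi_t)\,dt-\gamma\int_0^TK(Z_t,Z_t)\,dt+\Psi_T(Z_T).$$
Then $\limsup S_T/T\leq0$ almost surely, as $T\to\infty$ along the integers.
\end{prop}

\begin{proof}
Fix a large integer $T$. The constants $C$ below do not depend on $T$.

\medskip
\noindent\underline{Step 1: a finite dimensional process with a smeared initial state.}
Let $n=\lceil\sqrt T\rceil$, and let $K_n$ be the sum of the first $n$ terms in \eqref{eq:K}. Then $\|K-K_n\|_{C^2}\leq CT^{-12}$. For $c\in\RR^n$ write $\Psi^c=\sum_{j\leq n}c_je_j$. Put $\delta=T^{-20}$ and $\eta=T^{-m}$, where the constant $m$ is so large that $\|\Psi^c\|_{C^2}\leq T^{-10}$ on the cube $[-\eta,\eta]^n$.

Enlarge the probability space with an independent vector $c(\delta)$, uniform on this cube. For $t\geq\delta$ define
$$c_j(t)=c_j(\delta)+\gamma a_j\int_\delta^te_j(Z_s)\,ds .$$
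For every continuous path $X$ we have
\begin{equation}\label{eq:close}
\sup_{\delta\leq t\leq T}\|\Psi_t-\Psi^{c(t)}\|_{C^2}\leq CT^{-10}.
\end{equation}
Let $\tilde\PP$ be the law under which $X$ has generator $\Delta_M$ on $[0,\delta]$, independently of $c(\delta)$, and under which $(X_t,c(t))_{t\geq\delta}$ is then the diffusion with generator
$$\mathcal L=L_{F+\Psi^c}+\gamma\sum_{j\leq n}a_je_j(\xi(x))\,\partial_{c_j}.$$
By Girsanov's theorem and \eqref{eq:close}, the relative entropy of $\PP$ with respect to $\tilde\PP$ on $[0,T]$ is at most $C(\delta+T\cdot T^{-20})$. By Pinsker's inequality, their total variation distance is at most $CT^{-9}$.

Choose a smooth function $\tilde W$ on $M\times\RR^n$ such that
$$0\leq W(x,F+\Psi^c)-\tilde W(x,c)\leq1/T.$$
It still satisfies \eqref{eq:adm}. Set
$$\Phi(x,c)=4\Big(1-\frac1p\Big)\tilde W(x,c)-\gamma K_n(\xi(x),\xi(x)),\qquad
\tilde S_T=\int_\delta^T\Phi(X_t,c(t))\,dt+\Psi^{c(T)}(Z_T).$$
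Since $\|\psi_t\|_{C^2}\leq CT$ for $t\leq T$, the Lipschitz condition and \eqref{eq:close} give $|S_T-\tilde S_T|\leq C$.

\medskip
\noindent\underline{Step 2: a contraction in $L^p$.}
Consider the infinite measure $\mathfrak m(dx,dc)=\mu_{F+\Psi^c}(dx)\,dc$. Let $u_0\geq0$ be smooth with compact support, and let
$$u(t,x,c)=\tilde\EE_{(x,c)}\Big[u_0(X_t,c(t))\exp\Big(\frac1p\int_0^t\Phi(X_s,c(s))\,ds\Big)\Big],$$
where the diffusion is started from $(x,c)$ at time $0$. The function $u$ is smooth, solves $\partial_tu=\mathcal Lu+p^{-1}\Phi u$, and has compact support in $(x,c)$ because $c$ moves at bounded speed. Integration by parts in $x$ gives
$$p\int u^{p-1}L_{F+\Psi^c}u\,d\mathfrak m=-4\Big(1-\frac1p\Big)\int|\nabla_xu^{p/2}|^2d\mathfrak m .$$
The density of $\mathfrak m$ depends on $c$ through the factor $e^{-\Psi^c(\xi(x))}$. So integration by parts in $c$ gives
$$\gamma\sum_{j\leq n}\int a_je_j(\xi(x))\,\partial_{c_j}(u^p)\,d\mathfrak m=\gamma\int K_n(\xi(x),\xi(x))\,u^p\,d\mathfrak m .$$
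This term cancels the second term of $\Phi$. Applying \eqref{eq:adm} to $f=u^{p/2}$ for each fixed $c$, we obtain
\begin{equation}\label{eq:contract}
\frac d{dt}\int u^pd\mathfrak m=4\Big(1-\frac1p\Big)\int\big(\tilde Wu^p-|\nabla_xu^{p/2}|^2\big)d\mathfrak m\leq0 .
\end{equation}

\medskip
\noindent\underline{Step 3: conclusion.}
There is a constant $R$ such that $c(T)\in[-RT,RT]^n$. Take $u_0=\chi(c)\,e^{\Psi^c(\xi(x))/p}$, where $\chi$ is smooth with values in $[0,1]$, equals $1$ on this cube, and vanishes outside $[-2RT,2RT]^n$. Then
$$\int u_0^p\,d\mathfrak m\leq C(4RT)^n.$$
Under $\tilde\PP$, the law of $(X_\delta,c(\delta))$ has a density with respect to $\mathfrak m$ which is at most $C\delta^{-\dim M/2}(2\eta)^{-n}$. It is supported in a set of $\mathfrak m$-measure at most $C$. By H\"older's inequality and \eqref{eq:contract},
$$\tilde\EE\,e^{\tilde S_T/p}=\tilde\EE\,u(T-\delta,X_\delta,c(\delta))\leq\exp(Cn\log T).$$
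Markov's inequality and Step 1 now give
$$\PP(S_T>T^{3/4}+C)\leq\exp\big(-T^{3/4}/p+C\sqrt T\log T\big)+CT^{-9}.$$
The right side is summable, and the Borel--Cantelli lemma ends the proof.
\end{proof}

In the rest of this section $T$ is an integer. The passage to real $T$ is immediate, because $\Psi_t$ is Lipschitz in $t$ and the integrands in Theorem \ref{t:main} are nonnegative or bounded. We apply Proposition \ref{p:second} for all integers $p\geq2$ simultaneously.

\subsection*{Proof of assertion 1): the flat histogram}
By \eqref{eq:Qdot},
\begin{equation}\label{eq:lap}
-\int_0^T\Delta_N\psi_t(Z_t)\,dt=Q_T-\int_0^T\Delta_NF(Z_t)\,dt .
\end{equation}
Since the $a_j$ are positive, $Q_T\geq0$, and the Cauchy--Schwarz inequality gives
$$\|\Psi_T\|_{C^k}\leq\gamma\sum_ja_j|U_j(T)|\,\|e_j\|_{C^k}\leq C_k\sqrt{Q_T}.$$
Proposition \ref{p:second} with $W_1$ and $p=2$ therefore yields $Q_T/\kappa-C\sqrt{Q_T}\leq CT$ for large $T$. Hence $Q_T=O(T)$ almost surely. This gives the bound on $\Psi_T$, and $U_j(T)=O(\sqrt T)$ for each $j$. The constants and the $e_j$ span a dense subspace of $C(N)$, so the occupation measure of $Z$ converges to $dz$.

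\subsection*{Proof of assertions 2), 3) and 4): the error bounds}
Assertion 1) implies
$$\Psi_T(Z_T)=o(T),\qquad\int_0^T\Delta_NF(Z_t)\,dt=o(T),\qquad\frac1T\int_0^TK(Z_t,Z_t)\,dt\to\tr K.$$
Letting $p\to\infty$ in Proposition \ref{p:second}, we get, for every admissible $W$,
\begin{equation}\label{eq:master}
\limsup_{T\to\infty}\frac1T\int_0^TW(X_t,\psi_t)\,dt\leq\frac{\gamma\tr K}4\qquad\text{a.s.}
\end{equation}
Moreover, the right side of \eqref{eq:lap} is at least $-o(T)$. Thus \eqref{eq:master} for $W_1$ gives the upper bound in 2). For $W_2$ it gives
\begin{equation}\label{eq:Lam}
\limsup_{T\to\infty}\frac1T\int_0^T\Lambda(\psi_t)\,dt\leq\frac{\kappa\gamma\tr K}4,
\end{equation}
and 3) follows from Lemma \ref{l:err}.

For the lower bound in 2), put $J_T=\int_0^T|\nabla(\psi_t\circ\xi)(X_t)|^2dt$. We know that $J_T=O(T)$. By It\^o's formula,
$$\psi_T(Z_T)-F(Z_0)=\gamma\int_0^TK(Z_t,Z_t)\,dt+\int_0^TL_{\psi_t}(\psi_t\circ\xi)(X_t)\,dt+\mathcal M_T,$$
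where $\mathcal M$ is a continuous martingale with bracket $2J_T$, so that $\mathcal M_T=o(T)$. Consequently
$$\int_0^TW_4(X_t,\psi_t)\,dt=\tfrac12\gamma T\tr K-\tfrac14J_T+o(T).$$
By \eqref{eq:master}, $\liminf J_T/T\geq\gamma\tr K$. We conclude with $|\nabla(\psi\circ\xi)|\leq\|d\xi\|\,|\nabla\psi|\circ\xi$.

Finally let $\varphi\in C(M)$ and $\varphi_0=\varphi-\langle\varphi\rangle\circ\xi$. By 1), every limit point $\nu$ satisfies $\nu(\langle\varphi\rangle\circ\xi)=\mu_*(\varphi)$. By \eqref{eq:master} for $W_3$, applied to $\pm\varphi_0$,
$$|\nu(\varphi_0)|\leq\frac{\eps\|\varphi_0\|_\infty^2}\rho+\frac{\gamma\tr K}{4\eps}.$$
Almost surely, this holds for all rational $\eps>0$ and all $\varphi$ in a countable dense set. Optimizing in $\eps$ and using $\|\varphi_0\|_\infty\leq2\|\varphi\|_\infty$ proves 4). \qed

\section{Exponential decay in the total variation norm}\label{s:erg}

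From now on $K$ has finite rank and $b$ is arbitrary. If $b$ is not a gradient, we define $\mu_*$, $L_\psi$ and $\kappa$ by taking $H=0$. The signs of the $a_j$ play no role in the first two subsections.

\subsection{A Lyapunov function}
Define on $\mathbb M$
$$\cV(x,\Psi)=\exp\Big(\frac{Q(\Psi)}{4\kappa}+\frac{\Psi(\xi(x))}4\Big).$$

\begin{prop}\label{p:lyap}
There are $c,\theta,C>0$ such that, for all $(x,\Psi)\in\mathbb M$,
$$P_1\cV(x,\Psi)\leq C\exp(-c\|\Psi\|^\theta)\,\cV(x,\Psi).$$
These constants can be chosen uniformly for $\gamma$ in a bounded set.
\end{prop}
\begin{proof}
Let $\Psi_0=\Psi$ and $A=\|\Psi\|$. For $t\leq1$ we have $\|\Psi_t-\Psi\|_{C^2}\leq C$. By \eqref{eq:Qdot},
$$\frac{\cV(\Theta_1)}{\cV(\Theta_0)}\leq C\exp\Big(-\frac1{4\kappa}\int_0^1\Delta_N\Psi(Z_t)\,dt+\frac{\Psi(Z_1)-\Psi(Z_0)}4\Big).$$
Let $\hat\EE_x$ refer to the diffusion with the frozen generator $L_\Psi$. On $[0,1]$, its drift differs from that of $X$ by a quantity bounded independently of $\Psi$. So the Girsanov density has a bounded second moment, and the Cauchy--Schwarz inequality gives $(P_1\cV/\cV)^2(x,\Psi)\leq Cw(1,x)$, where
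$$w(t,x)=e^{-\Psi(\xi(x))/2}\;\hat\EE_x\Big[\exp\Big(-\frac1{2\kappa}\int_0^t\Delta_N\Psi(Z_s)\,ds\Big)e^{\Psi(Z_t)/2}\Big].$$

By \eqref{eq:ground}, the self-adjoint operator $L_\Psi-\frac1{2\kappa}(\Delta_N\Psi)\circ\xi$ on $L^2(\mu_\Psi)$ is bounded above by $-\Lambda(\Psi)/\kappa$. Since $e^{\Psi\circ\xi/2}$ has norm one in this space, the Feynman--Kac formula gives
\begin{equation}\label{eq:wL2}
\|w(t,\cdot)\|_{L^2(\mu_*)}\leq e^{-t\Lambda(\Psi)/\kappa}.
\end{equation}
A direct computation shows that $\partial_tw=L_0w+qw$, where
$$q=\tfrac12L_0(\Psi\circ\xi)-\tfrac14|\nabla(\Psi\circ\xi)|^2-\tfrac1{2\kappa}(\Delta_N\Psi)\circ\xi,\qquad|q|\leq C(1+A)^2 .$$
Let $\tau=\frac12(1+A)^{-2}$. The semi-group $e^{\tau L_0}$ maps $L^2(\mu_*)$ to $L^\infty$ with norm at most $C\tau^{-\dim M/4}$. With \eqref{eq:wL2} we get
$$w(1,x)\leq C\,\big(e^{\tau L_0}w(1-\tau,\cdot)\big)(x)\leq C(1+A)^{\dim M/2}e^{-\Lambda(\Psi)/(2\kappa)} .$$
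By Lemma \ref{l:growth} in the appendix, $\Lambda(\Psi)\geq cA^\theta-C$. This absorbs the polynomial factor.
\end{proof}

\subsection{Irreducibility}

\begin{lem}\label{l:small}
Let $\mathcal C\subset\mathbb M$ be compact.
\begin{enumerate}
\item For every nonempty open set $O$, there is an integer $T$ such that $\inf_{\mathcal C}P_T(\cdot,O)>0$.
\item There are an integer $T\geq1$ and a nonzero measure $\nu$ such that $P_T(y,\cdot)\geq\nu$ for all $y\in\mathcal C$.
\end{enumerate}
\end{lem}
\begin{proof}
The vectors $K(\cdot,z)$, $z\in N$, span $E$ and have mean zero. A linear form that is nonnegative on all of them must therefore vanish, so their convex hull contains a ball centered at $0$.

Consider continuous paths in $M$ that rest at finitely many points and move quickly between them. On $[0,T]$, such paths can join any two given points while producing, with arbitrary accuracy, any increment of $\Psi$ of norm at most $c\gamma T$. The law of $X$ on $[0,T]$ is equivalent to that of Brownian motion, which has full support. Hence, for $T$ large, $P_T(y,O)>0$ for all $y\in\mathcal C$. The map $y\mapsto P_T(y,O)$ is lower semi-continuous, and the first point follows.

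For the second point we check H\"ormander's condition as in \cite{BG}. Let $G_i=(D_i,0)$ for $i\geq1$, and let $G_0$ be the drift of \eqref{eq:model}. The $G_i$ span the directions tangent to $M$. The $E$-component of $[G_{i_1},[\dots,[G_{i_k},G_0]\dots]]$ is $\gamma D_{i_1}\cdots D_{i_k}$ applied to the map $x\mapsto K(\cdot,\xi(x))$. Suppose that a nonzero linear form $l$ on $E$ annihilates all these components at some $x$. Since the $D_i$ span the tangent spaces and $\xi$ is a submersion, all derivatives of positive order of $z\mapsto l(K(\cdot,z))$ vanish at $\xi(x)$. This function is a nonzero element of $E$, which contradicts Lemma \ref{l:order}.

By H\"ormander's theorem (see \cite{IK}), $P_1$ has a jointly continuous density. This density is bounded below by a positive constant on some product $O\times O'$ of nonempty open sets. It remains to apply the first point to $O$.
\end{proof}

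\subsection{Proof of Theorem \ref{t:erg}}
Assume that the $a_j$ are nonnegative. Then $Q$ is positive definite on $E$, and $\cV$ has compact sublevel sets. Proposition \ref{p:lyap} gives $A_0$ such that $P_1\cV\leq\cV/2$ when $\|\Psi\|>A_0$. Therefore
\begin{equation}\label{eq:drift}
P_1\cV\leq\tfrac12\cV+B,\qquad B=C\sup_{\|\Psi\|\leq A_0}\cV .
\end{equation}
It follows that $P_T\cV\leq\frac12\cV+2B$ for every integer $T\geq1$.

We use Harris' theorem in the following form \cite{HM}. Suppose that a Markov kernel $P$ satisfies $P\cV\leq\beta\cV+B'$ with $\beta<1$, and is bounded below by a nonzero measure on $\{\cV\leq R\}$ for some $R>2B'/(1-\beta)$. Then $P$ has a unique invariant probability $\pi$, and $\|P^k(y,\cdot)-\pi\|_{TV}\leq C(1+\cV(y))e^{-ck}$.

Apply this to $P_T$, with $T$ given by Lemma \ref{l:small} for $\mathcal C=\{\cV\leq9B\}$, and call $\pi_\gamma$ the invariant probability. For every $s$, the measure $\pi_\gamma P_s$ is invariant for $P_T$, hence equal to $\pi_\gamma$. The distance $\|P_t(y,\cdot)-\pi_\gamma\|_{TV}$ is nonincreasing in $t$, and \eqref{eq:drift} gives $\pi_\gamma(\cV)\leq2B$. This proves 1).

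By \eqref{eq:drift}, $\sup_k\EE\,\cV(\Theta_k)<\infty$. Thus $\cV(\Theta_k)\leq k^2$ for all large $k$, almost surely, and $\|\Psi_T\|=O(\sqrt{\log T})$. Birkhoff's theorem gives the convergence of the time averages under $\pi_\gamma$. The probability of this event is a bounded $P_t$-invariant function of the initial state, so by 1) it equals one everywhere. This proves 2).

Now let $b=-\nabla H$, $F\in E$ and $\gamma\leq1$. The constants below do not depend on $\gamma$. We have $Q_T\geq0$ and $\Psi_T=o(T)$. Since $\Delta_NF\in E$, we also have $\int_0^T\Delta_NF(Z_t)dt=o(T)$. So the argument leading to \eqref{eq:Lam} applies, with $\|K\|_\infty$ in place of $\tr K$. With Lemma \ref{l:err} and the ergodic theorem, it gives
\begin{equation}\label{eq:piErr}
\int\Err(\Psi+F)\,d\pi_\gamma\leq C\gamma .
\end{equation}
Next, $A_0$ does not depend on $\gamma$, so $\pi_\gamma(\cV)\leq e^{C/\gamma}$. On the other hand, $\cV\geq\exp(c\|\Psi\|^2/\gamma)$ when $\|\Psi\|$ is larger than some constant. Hence there is $A_1$ such that
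$$\int_{\|\Psi\|>A_1}\|\Psi+F\|^2d\pi_\gamma\leq e^{C/\gamma}\sup_{A\geq A_1}(A+\|F\|)^2e^{-cA^2/\gamma}\leq Ce^{-1/\gamma}.$$
On $\{\|\Psi\|\leq A_1\}$, the gradient of $\Psi+F$ is uniformly bounded, and the Poincar\'e inequality gives $\|\Psi+F\|^2\leq C\Err(\Psi+F)$. Together with \eqref{eq:piErr} and Jensen's inequality, this proves 3). \qed

\section{Transience}\label{s:trans}

We prove Theorem \ref{t:trans}. If some $a_j$ is negative, then $Q(se_j)$ is a negative multiple of $s^2$, and so $\inf\cV=0$.

Let $\mathcal C=\{\|\Psi\|\leq R\}$, with $R$ so large that $P_1\cV\leq\cV$ outside $\mathcal C$. The set $O=\{\cV<\frac12\min_{\mathcal C}\cV\}$ is open and nonempty. The sequence $\cV(\Theta_k)$, stopped on entering $\mathcal C$, is a positive supermartingale. So from any point of $O$, the chain $(\Theta_k)$ avoids $\mathcal C$ forever with probability at least $1/2$. By Lemma \ref{l:small}, from any point of $\mathcal C$ the chain is in $O$ after a fixed number of steps with probability bounded below. By the strong Markov property, it visits $\mathcal C$ finitely often. As $R$ is arbitrarily large, $\|\Psi_k\|\to\infty$ almost surely.

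Finally, $\cV(\Theta_k)\prod_{i<k}(\cV/P_1\cV)(\Theta_i)$ is a positive martingale, hence almost surely bounded. By Proposition \ref{p:lyap},
$$\log\cV(\Theta_k)\leq O(1)+\sum_{i<k}\big(\log C-c\|\Psi_i\|^\theta\big).$$
Thus $k^{-1}\log\cV(\Theta_k)\to-\infty$. Since $|\log\cV|\leq C(1+\|\Psi\|^2)$, we get $\|\Psi_k\|^2/k\to\infty$. The result follows because $\Psi_t$ is Lipschitz in $t$. \qed

\appendix
\section{Finite sums of eigenfunctions}

Here $E$ is the span of finitely many of the $e_j$. The first lemma is essentially contained in the verification of H\"ormander's condition in \cite{BG}.

\begin{lem}\label{l:order}
If $\psi\in E\setminus\{0\}$ and $z\in N$, some derivative of positive order of $\psi$ does not vanish at $z$.
\end{lem}
\begin{proof}
Otherwise $\Delta_N^k\psi$ vanishes to infinite order at $z$ for every $k\geq1$. A suitable polynomial in $\Delta_N$ without constant term maps $\psi$ to one of its nonzero eigencomponents. This eigenfunction would vanish to infinite order at $z$, which is impossible by Aronszajn's unique continuation theorem \cite{Ar}.
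\end{proof}

\begin{lem}\label{l:growth}
There are $c,\theta,C>0$ such that $\Lambda(\Psi)\geq c\|\Psi\|^\theta-C$ for all $\Psi\in E$.
\end{lem}
\begin{proof}
We first show that, for some $\alpha>0$, all $\eps\in(0,1]$ and all $\psi\in E$ of norm one,
\begin{equation}\label{eq:sublevel}
\operatorname{vol}\{|\nabla\psi|<\eps\}\leq C\eps^\alpha .
\end{equation}
Fix such a $\psi$ and a point $z$. By Lemma \ref{l:order}, in a chart around $z$ there are a constant direction $v$ and $k\geq1$ with $\partial_v^k\psi(z)\neq0$. This derivative remains bounded away from zero when $(\psi,z)$ varies in a small neighborhood, whose spatial part we take convex.

If $k=1$, the set in \eqref{eq:sublevel} misses this neighborhood for small $\eps$. If $k\geq2$, we use the one dimensional sublevel estimate (see \cite{CCW}): when $|h^{(k-1)}|\geq c$ on an interval, the set $\{|h|<\eps\}$ has length at most $C_k(\eps/c)^{1/(k-1)}$. Apply it to $h=\partial_v\psi$ on the lines parallel to $v$. Fubini's theorem and the compactness of the product of $N$ with the unit sphere of $E$ give \eqref{eq:sublevel}.

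Now let $A=\|\Psi\|\geq1$ and $S=\{|\nabla\Psi|<\sqrt A\}$. By \eqref{eq:sublevel}, $\operatorname{vol}S\leq CA^{-\alpha/2}$. Choose $s>2$ such that $H^1(N)\subset L^s(N)$. If $\int G^2dz=1$, H\"older's inequality gives
$$1=\int_SG^2+\int_{S^c}G^2\leq C(\operatorname{vol}S)^{1-2/s}\Big(1+\int|\nabla G|^2\Big)+\frac1A\int|\nabla\Psi|^2G^2 .$$
The lemma follows with $\theta=\min\big(1,\frac\alpha2(1-\frac2s)\big)$.
\end{proof}

\end{document}
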